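\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{stabthm*}{Stabilization Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\del}{\partial}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{Common duals and topological isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the 4D Light Bulb Theorem needs its square zero hypothesis even in the topological category. For $n=\pm1,\pm2,\pm3,\pm6$, and more generally for all $n$ outside the multiples of a single prime power $q\geq4$, there is a smooth $4$-manifold containing smoothly concordant spheres with a common dual of square $n$ that are not topologically isotopic. The proof rests on a new stabilization theorem: when $n$ divides $6$, every $s$-cobordism of closed $4$-manifolds becomes a product after connected sum with disc bundles of Euler numbers $\pm n$. This comes from the solvability of groups of exponent six, and for $n=2$ it holds smoothly. We combine it with OpenAI's recent counterexample to the Borel conjecture in dimension four.
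\end{abstract}

\maketitle

\setcounter{section}{-1}
\parskip 2pt

\section{Introduction and Motivation}\label{intro}

Unless we say otherwise, ambient manifolds are compact, connected, oriented and topological, and submanifolds are locally flat. Let $S$ and $T$ be $2$-spheres in the interior of a $4$-manifold $X$. As in \cite{schwartz}, a \bit{common dual} for $S$ and $T$ is an embedded sphere $G$ that crosses each of them exactly once, transversally. If $G$ has square zero, then $S$ and $T$ are isotopic as soon as they are concordant. This is the 4D Light Bulb Theorem of Gabai \cite{gabai} and Schneiderman--Teichner \cite{st}. It holds both smoothly and topologically \cite{chakim}, with no hypothesis on the fundamental group. Schwartz \cite{schwartz} showed that the smooth statement fails for every other square. Her manifolds are simply connected and her obstruction comes from Stein geometry, so one could still hope that the square of $G$ is irrelevant topologically. We show that it is not.

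\begin{mainthm*}
There is a prime power $q\geq4$ with the following property. For each integer $n$ not divisible by $q$, and in particular for $n=\pm1,\pm2,\pm3,\pm6$, there is a smooth $4$-manifold $X_n$ containing smoothly concordant spheres $S_n$ and $T_n$, with a smooth common dual of square $n$, that are not topologically isotopic.
\end{mainthm*}

In fact, no homeomorphism of $X_n$ that is pseudo-isotopic to the identity rel boundary carries $S_n$ to $T_n$. The theorem has two limitations. First, we expect it to hold for all $n\neq0$, but we do not prove this, and we cannot identify $q$. Second, it depends on the preprint \cite{borel}, which constructs homotopy equivalent aspherical $4$-manifolds that are not homeomorphic. We use that result once, as a black box, at the end of the argument. In particular the manifolds $X_n$ are not explicit.

The main new ingredient is independent of \cite{borel}. Let $D_n$ be the disc bundle over $S^2$ of Euler number $n$, and let
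\[ N_n = D_n\cs D_{-n} \]
be the interior connected sum. Write $kN_n$ for the connected sum of $k$ copies. Given an $s$-cobordism $W$ from $Y_0$ to $Y_1$, let $W\cs kN_n$ be the sum of $W$ and $kN_n\times I$ along an arc joining the two ends. We call it a \bit{product} if it is isomorphic to $(Y_0\cs kN_n)\times I$ by a map that is the identity on $Y_0\cs kN_n$ and on $\del(kN_n)\times I$.

\begin{stabthm*}
Let $W$ be an $s$-cobordism between closed $4$-manifolds, with any fundamental group.
\begin{enumerate}
\item[(a)] If $W$ is smooth, then $W\cs kN_2$ is a smooth product for some $k$.
\item[(b)] If $n$ divides $6$, then $W\cs kN_n$ is a topological product for some $k$.
\end{enumerate}
\end{stabthm*}

With $S^2\times S^2$ in place of $N_n$, this is the theorem of Wall \cite{wall} and Quinn \cite{quinn:stable}. For $|n|>1$, however, all intersection numbers in $N_n$ are multiples of $n$, so $N_n$ supplies no dual spheres for the usual argument. Part (a) shows, for example, that homeomorphic closed simply connected smooth $4$-manifolds become diffeomorphic after connected sum with enough copies of the disc cotangent bundle of $S^2$, taken with both orientations.

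The link with the Main Theorem is that a light bulb theorem for duals of square $n$ would let one cancel the summands $D_{-n}$ again. The number $6$ enters because a summand $N_n$ can be used to kill the $n$th power of a loop in the complement of a surface, and groups of exponent six are solvable. Related ideas appear in the work of D\c{a}bkowski--Przytycki \cite{dp:burnside}, who use Burnside groups to obstruct twisting moves on links, and of Freedman--Krushkal \cite{fk}, who apply the Engel law to four-dimensional surgery.

\section{Warm-up}\label{warmup}

Surgery on a null-homotopic circle adds a sphere bundle summand to a $4$-manifold, and kills the circle in the complement of any surface that misses it. We begin with a weaker operation, and use it to prove part (a) of the Stabilization Theorem.

For $n\geq1$, let $L_n=\del D_n$, and let $\kappa\subset L_n\times\{1/2\}$ be a fibre of the circle bundle $L_n\to S^2$. The exterior $Q_n$ of $\kappa$ in $L_n\times I$ has fundamental group $\Z/n$, generated by a parallel of $\kappa$. Given a circle $c$ in a smooth $4$-manifold $M$, the \bit{circle sum} of order $n$ along $c$ replaces a tubular neighbourhood $\nu c$ with $Q_n$. The gluing is induced by an orientation reversing bundle isomorphism $\nu\kappa\to\nu c$. Once the circles are identified, there are two choices up to isotopy, since $\pi_1SO(3)=\Z/2$.

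\begin{lemma}\label{circlesum}
Let $c$ be a null-homotopic circle in the interior of $M$. For a suitable gluing, the circle sum $M'$ along $c$ is diffeomorphic to $M\cs N_n$ rel $\del M$. If $R\subset M$ is a surface missing $\nu c$, then $\pi_1(M'-R)$ is the quotient of $\pi_1(M-R)$ by the relation $c^n=1$.
\end{lemma}

\begin{proof}
The bundle $D_n$ is built from a collar of its boundary by attaching a $2$-handle along a fibre and then a $4$-handle. So $D_n\times I$ is built from a collar of $L_n\times I$ by attaching a $5$-dimensional $2$-handle along $\kappa$ and then a $4$-handle. The $2$-handle performs surgery on $\kappa$, and the $4$-handle splits the result along a $3$-sphere into $D_n$ and $-D_n=D_{-n}$. Hence $N_n=Q_n\cup(S^2\times D^2)$. Since $c$ is isotopic to a standard circle in a ball, its exterior is $M\cs(S^2\times D^2)$. This proves the first claim. The second is van Kampen's theorem.
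\end{proof}

From now on, circle sums use the gluing of Lemma \ref{circlesum}.

Recall from \cite[Chapter 2]{fq} that a \bit{capped grope} of height $h$ has a body made of $h$ stages of oriented surfaces, each surface having one boundary circle. Each stage is attached along a symplectic basis of curves in the stage below, and discs called caps are attached along such a basis in the top stage. The bottom stage may be disconnected. A capped grope in a $4$-manifold is \bit{properly immersed} if it is framed, its body is embedded, and the interiors of its caps miss the body. The caps may intersect themselves and each other. Such a grope comes with a smooth $4$-dimensional thickening.

The following is the part of the proof of the $s$-cobordism theorem that makes no use of the fundamental group. See \cite[Chapters 2, 3, 5 and 7]{fq} or \cite[Chapters 16, 17 and 20]{det}.

\begin{theorem}[Freedman--Quinn]\label{middle}
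Let $W$ be a smooth or topological $s$-cobordism between closed $4$-manifolds, and let $h\geq2$. Then $W$ has a handle decomposition with only $2$- and $3$-handles and with the following property. In the middle level $Z$, let $A=\bigcup A_i$ be the belt spheres of the $2$-handles and $B=\bigcup B_i$ the attaching spheres of the $3$-handles. Apart from one point of each $A_i\cap B_i$, the points of $A\cap B$ are paired by disjoint Whitney circles. These circles, with their Whitney framings, bound a properly immersed capped grope of height $h$ in the exterior $Z_0$ of $A\cup B$.
\end{theorem}

Suppose that the Whitney circles bound disjoint embedded discs in $Z_0\cs kN_n$ that extend the Whitney framings. Then Whitney moves in the middle level of $W\cs kN_n$ make $B$ geometrically dual to $A$. The handles cancel, and $W\cs kN_n$ is a product. So in both parts of the Stabilization Theorem it suffices to find such discs.

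\begin{proof}[Proof of the Stabilization Theorem, part (a)]
Consider the bottom stage of the grope in Theorem \ref{middle}. Its components are disjoint smooth surfaces in $Z_0$, bounded by the Whitney circles. Each has Euler number zero relative to the Whitney framing, and every loop on it is null-homotopic in $Z_0$. Take the connected sum of each component with a small standard $\RP^2$ of normal Euler number $2$. A component of genus $g$ becomes a surface $\Sigma$ of relative Euler number $2$, which is abstractly a disc with $2g+1$ crosscaps. The cores of the crosscaps are disjoint, and null-homotopic in $Z_0$.

Let $c$ be one of these cores. We remove its crosscap by a circle sum of order $2$. Here $L_2=\RP^3$, and $\kappa$ is a line in a projective plane $P\subset\RP^3\times\{1/2\}$. The M\"obius bands $\Sigma\cap\nu c$ and $P\cap\nu\kappa$ are each the disc bundle of a non-orientable line subbundle of the normal bundle. So some orientation reversing bundle isomorphism $\nu\kappa\to\nu c$ matches them. A full rotation of the complementary plane over an arc of $c$ preserves the M\"obius band and exchanges the two gluings. We may therefore use the gluing of Lemma \ref{circlesum}.

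In the circle sum, the M\"obius band $\Sigma\cap\nu c$ is replaced with the disc $P\cap Q_2$. The relative Euler number does not change. Indeed, the $I$-direction is a nowhere zero normal field on $P$. Transfer it to $\Sigma\cap\nu c$ and extend it over $\Sigma$, using the Whitney framing on the boundary. The resulting field on the new surface has the same zeros.

Doing this at every crosscap gives disjoint embedded discs of relative Euler number $2$ in a sum $Z_0\cs k'N_2$. Add one more summand $N_2$ for each disc, and tube the disc to the zero section of the new $D_{-2}$. The discs now extend the Whitney framings.
\end{proof}

\section{Exponent six}\label{six}

To prove part (b) we replace the crosscap argument with group theory, and use Freedman's theory to finish. We need two known results.

\begin{theorem}[M. Hall \cite{hall}]\label{hall}
A finitely generated group of exponent six is solvable of derived length at most three.
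\end{theorem}

Indeed, for a finitely generated free group $F$, Hall's formula for the order of $F/F^6$ shows that $F^6=(F^2)^3\cap(F^3)^2$. Groups of exponent two are abelian and groups of exponent three are metabelian, which gives the bound.

\begin{theorem}[Freedman]\label{freedman}
Suppose that a framed link in $\del M$ bounds a properly immersed capped grope of height two in $M$. Suppose that distinct caps are disjoint, and that every double point loop of a cap is null-homotopic in the complement of the body. Then the link bounds disjoint framed locally flat discs in $M$.
\end{theorem}

This is a special case of the disc embedding theorem for capped gropes, as stated by Cha and Powell \cite[\S3]{chapowell}. Their hypothesis is that, for each component, the fundamental group of the thickening minus the body has good image in the fundamental group of $M$ minus the body. In our case that image is cyclic, and hence good. To see this, note that a thickening without plumbings is $D^2\times D^2$, and the complement in it of the whole capped grope retracts to a solid torus. Putting back the caps adds no generators, and the plumbings add only double point loops.

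\begin{proposition}\label{discs}
If a framed link in $\del M$ bounds a properly immersed capped grope of height five in $M$, then it bounds disjoint framed locally flat discs in $M\cs kN_6$ for some $k$.
\end{proposition}

\begin{proof}
We may replace $M$ with the thickening of the grope, and so assume that it is smooth. Let $M_1$ be the exterior of the lowest two stages. The rest of the grope consists of connected capped gropes $K_1,\dots,K_s$ of height three in $M_1$. We will replace these by caps that satisfy Theorem \ref{freedman}.

First push all intersections and self-intersections of the caps down to the bottom stages of the $K_j$, as in \cite[\S2.5]{fq}. That is, use finger moves to slide one sheet off the edge of the cap it meets, and then off the edges of the successive stages below. Afterwards the caps are disjointly embedded, and their interiors meet the bodies only in the bottom stages. Slide these intersection points within the bottom stages until they lie in collars $C_j$ of the circles $\del K_j$.

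Let $K_j'$ be the closure of $K_j-C_j$, and let $\gamma_j$ be its boundary circle. The $K_j'$ are disjointly embedded contractible complexes. Choose disjoint regular neighbourhoods $U_j$ of them, with $\gamma_j\subset\del U_j$. Then $U_j$ is contractible. It meets the union of the annuli $C_i$ in $\gamma_j$ together with a finite union $R_j$ of small discs transverse to the caps.

The body of $K_j'$ is a grope of height three in $U_j-R_j$. So $\gamma_j$ lies in the third derived subgroup of $\pi_1(U_j-R_j)$. By Theorem \ref{hall},
\[ \gamma_j=c_1^6\,c_2^6\cdots c_m^6 \quad\text{in } \pi_1(U_j-R_j) \]
for some elements $c_1,\dots,c_m$. Represent these by disjoint circles in the interior of $U_j$ that miss $R_j$ and $K_j'$. They are null-homotopic in $U_j$. Circle sums of order six along them turn $U_j$ into a manifold $U_j'\cong U_j\cs mN_6$, which is simply connected and spin. By Lemma \ref{circlesum}, $\gamma_j$ bounds an immersed disc $\Delta_j$ in $U_j'-R_j$. The bottom stage of $K_j'$ is a framed surface in $U_j'$ with the same boundary. Since $U_j'$ is spin, the relative Euler number of $\Delta_j$ is even, and we make it zero by adding local double points.

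The framed immersed discs $C_j\cup\Delta_j$ in $M_1\cs kN_6$ are pairwise disjoint. Their double point loops lie in the simply connected sets $U_j'$, which miss the lowest two stages. Use these discs as caps for the lowest two stages, and apply Theorem \ref{freedman}.
\end{proof}

\begin{proof}[Proof of the Stabilization Theorem, part (b)]
For $n=6$, apply Theorem \ref{middle} with $h=5$, and then Proposition \ref{discs} with $M=Z_0$. Now let $n$ be a positive divisor of $6$. Tubing zero sections together embeds $D_{\pm6}$ in a connected sum of $6/n$ copies of $D_{\pm n}$. So $kN_6$ embeds in the interior of some $k'N_n$, and the product structure on $W\cs kN_6$ extends over $W\cs k'N_n$. Finally, $N_{-n}=N_n$.
\end{proof}

\section{Main theorem}\label{main}

We first place the Main Theorem among earlier results. The invariants of Freedman--Quinn \cite{fq} and Stong \cite{stong}, which Klug and Miller \cite{km} studied for surfaces with immersed or unframed duals, are concordance invariants. So they vanish on our pairs of spheres. In the other direction, Sunukjian \cite{sunukjian} and Klug--Miller \cite[Corollary 1.5]{km} apply the $s$-cobordism theorem to the exterior of a concordance, and obtain a homeomorphism of pairs when the fundamental group is good. We reverse this implication, and derive a form of the $s$-cobordism theorem from a light bulb theorem.

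Call a homeomorphism \bit{pseudo-trivial} if it is pseudo-isotopic to the identity rel boundary. By isotopy extension, isotopic spheres are related by such a homeomorphism. Let $\Gamma$ be the set of integers $n$ with the following property:
\begin{quote}
If $X$ is a $4$-manifold with torsion-free fundamental group, and $S,T\subset X$ are concordant spheres with a common dual of square $n$, then some pseudo-trivial homeomorphism of $X$ carries $S$ to $T$.
\end{quote}
The Light Bulb Theorem gives $0\in\Gamma$, and reversing orientations gives $\Gamma=-\Gamma$. Our goal is the following statement, which does not depend on \cite{borel}.

\begin{theorem}\label{implication}
If the subgroup of $\Z$ generated by $\Gamma$ contains $6$, then any two $s$-cobordant closed $4$-manifolds with torsion-free fundamental group are homeomorphic.
\end{theorem}

We need three lemmas. If $J\subset X$ is a link of spheres of square zero, write $X_J$ for the result of surgery on all its components.

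\begin{lemma}\label{negligible}
Let $J\subset X$ be a link of spheres whose meridians are null-homotopic in $X-J$. Then $\pi_1(X-J)\to\pi_1(X)$ is an isomorphism, and spheres in $X-J$ that are homotopic in $X$ are homotopic in $X-J$.
\end{lemma}

\begin{proof}
The map on $\pi_1$ is onto, and its kernel is normally generated by meridians. So the universal cover of $X-J$ is $\widetilde X-\widetilde J$. The Thom isomorphism gives $H_3(\widetilde X,\widetilde X-\widetilde J)\cong H_1(\widetilde J)=0$, so $\pi_2(X-J)\to\pi_2(X)$ is injective. Free homotopy classes of spheres are the orbits of $\pi_1$ on $\pi_2$, and the claim follows.
\end{proof}

\begin{lemma}\label{descend}
Let $A,B\subset X$ be spheres of square zero that cross once, transversally. Let $F_0$ be a sphere missing $A\cup B$, and $F_1$ a sphere missing $A$. If $F_0$ and $F_1$ are concordant in $X$, then they are concordant in $X_A$.
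\end{lemma}

\begin{proof}
Attach $3$-handles to $X\times I$ along $B\times0$ and $A\times1$. This gives a cobordism $V$ from $X_B$ to $X_A$. The concordance misses the attaching spheres, so $V$ contains a concordance from $F_0\subset X_B$ to $F_1\subset X_A$. The two handles cancel. Thus $V\cong X_A\times I$, by a homeomorphism that is the identity on the top and is the obvious identification away from a neighbourhood of $A\cup B$. It takes $F_0\subset X_B$ to $F_0\times0$.
\end{proof}

\begin{lemma}\label{even}
If $\pi_1(X)$ is torsion-free, then homotopic spheres $S,T\subset X$ with a common dual of even square are concordant.
\end{lemma}

\begin{proof}
The manifold $S^2\times S^2$ contains spheres of every even square. Tubing the dual to one of them, as in \cite{akmrs}, gives a common dual of square zero in $X\cs(S^2\times S^2)$. Gabai's theorem \cite{gabai}, in its topological form \cite[\S6]{chakim}, says that homotopic spheres with such a dual are isotopic when the fundamental group has no $2$-torsion. Now apply Lemma \ref{descend}, with $A$ and $B$ the two factors of $S^2\times S^2$.
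\end{proof}

The proof of Theorem \ref{implication} cancels disc bundles one at a time, and we keep track of the process as follows. Let $X$ be closed, with torsion-free fundamental group. A \bit{system} of length $r$ in $X$ consists of three ordered $r$-component links of spheres $S=\bigcup S_i$, $T=\bigcup T_i$ and $G=\bigcup G_i$, such that for each $i$:
\begin{enumerate}
\item $S_i$ and $T_i$ have square zero and are homotopic, for suitable orientations;
\item $G_i$ is a common dual for $S_i$ and $T_i$;
\item $S_i$ and $T_i$ miss $G_j$ for all $j>i$.
\end{enumerate}
The \bit{ends} of the system are $X_S$ and $X_T$. They coincide if $r=0$. The following two moves preserve the homeomorphism types of the ends.

\smallskip
\noindent\bit{Splitting.}
For $b\in\Z$, let $E_b=D_b\cup D_{-b}$ be the sphere bundle with disjoint sections $\Sigma_b$ and $\Sigma_{-b}$ of squares $b$ and $-b$. Let $F$ be a fibre. Form $X\cs E_b$ away from the three links. Tube $G_i$ to $\Sigma_{-b}$ along an arc whose interior misses all the spheres, and insert the triple $(F,F,\Sigma_b)$ immediately after the $i$th triple. The result is a system of length $r+1$, in which the dual of square $e=G_i\cdot G_i$ has been replaced with duals of squares $e-b$ and $b$. Its ends are unchanged, since surgery on $F$ turns $E_b$ into $S^4$.

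\smallskip
\noindent\bit{Cancelling.}
Let $X'$ be the exterior of $G_2\cup\dots\cup G_r$. It contains $S_1$, $T_1$ and $G_1$. For $j\geq2$, puncturing $S_j$ shows that a meridian of $G_j$ is a product in $\pi_1(X')$ of conjugates of meridians of $G_2,\dots,G_{j-1}$ and their inverses. By induction all the meridians are trivial. By Lemma \ref{negligible}, the group $\pi_1(X')$ is torsion-free, and $S_1$ and $T_1$ are homotopic in $X'$.

Suppose that a pseudo-trivial homeomorphism $f$ of $X'$ carries $S_1$ to $T_1$, and extend $f$ over $X$ by the identity. We claim that the triples
\[ (f(S_j),\,T_j,\,G_j),\qquad 2\leq j\leq r, \]
form a system in $X_{T_1}$. All these spheres miss $T_1=f(S_1)$, and (2) and (3) hold because $f$ is the identity near $G_2\cup\dots\cup G_r$. The spheres $f(S_j)$ and $T_j$ are homotopic in $X$. Since $T_1$ has the dual $G_1$, Lemma \ref{negligible} shows that they are homotopic in $X-T_1\subset X_{T_1}$. It also shows that $\pi_1(X_{T_1})\cong\pi_1(X)$. This proves the claim. The new system has length $r-1$, and its ends are $X_{f(S)}\cong X_S$ and $X_T$.

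\begin{proof}[Proof of Theorem \ref{implication}]
Let $W$ be an $s$-cobordism from $Y_0$ to $Y_1$, with torsion-free fundamental group. We build a system with ends $Y_0$ and $Y_1$, and then reduce its length to zero.

By the Stabilization Theorem, some $W\cs kN_6$ is a product. Cap off its $2k$ side boundary components with copies of $D_{\pm6}\times I$, so that each disc bundle summand becomes a copy of $E_6$. The result is the sum of $W$ with $2kE_6\times I$. It is homeomorphic to $X\times I$, where $X=Y_0\cs2kE_6$, by a map that is the identity on the bottom and on the caps. In the $i$th summand $E_6$, let $G_i$ be the zero section of the cap and $F_i$ a fibre. Let $S_i$ and $T_i$ be the spheres in $X$ that correspond to $F_i\times0$ and $F_i\times1$. They are homotopic, since they cobound $F_i\times I$. They meet $G_i$ once and miss the other $G_j$. So we have a system with ends $Y_0$ and $Y_1$, whose duals have squares $\pm6$.

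Put
\[ \Lambda=\{n : n\in\Gamma\text{ is even}\}\ \cup\ \{2n : n\in\Gamma\text{ is odd}\}. \]
Then $\Lambda=-\Lambda$, and $\gcd\Lambda=\operatorname{lcm}(2,\gcd\Gamma)$ divides $6$. So $6$ and $-6$ are sums of elements of $\Lambda$. After splitting repeatedly, we may assume that every dual has square in $\Lambda$. It remains to show that the first triple of such a system can be removed without changing the ends or the squares of the other duals. Let $X'$ be the exterior of $G_2\cup\dots\cup G_r$, as above.

Suppose first that the square of $G_1$ is an even element of $\Gamma$. By Lemma \ref{even}, the spheres $S_1$ and $T_1$ are concordant in $X'$. The definition of $\Gamma$ then provides the homeomorphism needed to cancel.

Otherwise $G_1$ has square $2n$, with $n\in\Gamma$ odd. Split the first triple using $b=n$. The new system begins with
\[ (S_1,\,T_1,\,G_1\cs\Sigma_{-n}),\qquad (F,\,F,\,\Sigma_n), \]
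and both duals have square $n$. The exterior of all duals but the first is $X'\cs D_{-n}$. It still contains the original sphere $G_1$, so $S_1$ and $T_1$ are concordant in it by Lemma \ref{even}. As $n\in\Gamma$, some pseudo-trivial homeomorphism $f$ of $X'\cs D_{-n}$ carries $S_1$ to $T_1$. After cancelling, the first triple is $(f(F),F,\Sigma_n)$.

To cancel again, we must show that $F$ and $f(F)$ are concordant in $(X'\cs E_n)_{T_1}$. They are concordant in $X'\cs E_n$, by means of the pseudo-isotopy. The spheres $T_1$ and $G_1$ have squares $0$ and $2n$, so a neighbourhood of $T_1\cup G_1$ is a punctured $S^2\times S^2$ in which $T_1$ is one factor. Let $B$ be the other factor. Then $F$ misses $T_1\cup B$, and $f(F)$ misses $f(S_1)=T_1$. Lemma \ref{descend} gives the required concordance. Using $n\in\Gamma$ once more, we cancel this triple too.

By induction we reach a system of length zero. Hence $Y_0$ and $Y_1$ are homeomorphic.
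\end{proof}

The last input is the following consequence of the failure of disc embedding for free groups.

\begin{theorem}[OpenAI, Khan]\label{counter}
There are closed oriented aspherical $4$-manifolds that are $s$-cobordant but not homeomorphic.
\end{theorem}

By \cite[Theorem 1.1]{borel}, there are closed aspherical $4$-manifolds with word-hyperbolic fundamental group that are homotopy equivalent but not homeomorphic. They are orientable: each is homotopy equivalent to a cover of the quotient of an oriented Poincar\'e complex by a group of even products of reflections \cite[\S\S3--4]{borel}. Khan \cite[Theorem 1.22 and Corollary 1.23]{khan} proved that homotopy equivalent closed aspherical $4$-manifolds with such a fundamental group are $s$-cobordant.

\smallskip
\noindent\emph{Proof of Main Theorem.}
Aspherical manifolds have torsion-free fundamental groups. So Theorems \ref{implication} and \ref{counter} show that the subgroup generated by $\Gamma$ does not contain $6$. This subgroup is therefore contained in $q\Z$, where $q$ is $4$, $9$ or a prime greater than $3$.

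Let $n$ be an integer not divisible by $q$. Then $n\notin\Gamma$. So some $4$-manifold $X$ contains concordant spheres $S$ and $T$, with a common dual $G$ of square $n$, that are not related by a pseudo-trivial homeomorphism. It remains to make this example smooth.

After a small isotopy, the spheres $S$, $T$ and $G$ are pairwise transverse, with no triple points, and $G$ is still a common dual \cite[\S\S9.3 and 9.5]{fq}. Their union then has a neighbourhood that is a plumbing of disc bundles, which is smooth. Choose an interior point $p$ outside this neighbourhood. The smooth structure extends over $X-\{p\}$ by \cite[\S8.2]{fq}.

Let $C\subset X\times I$ be a concordance from $S$ to $T$ that is a product near the ends. Since $3+1<5$, topological transversality \cite{quinn:trans} lets us move $C$ off $\{p\}\times I$, rel boundary. Choose a compact connected smooth codimension zero submanifold $X_n\subset X-\{p\}$ whose interior contains $S$, $T$, $G$ and the projection of $C$. Put $S_n=S$ and $T_n=T$. These smooth spheres are topologically concordant in $X_n$. Daher and Powell \cite{daherpowell} proved that topologically concordant smooth surfaces in a smooth $4$-manifold are smoothly concordant, so $S_n$ and $T_n$ are smoothly concordant.

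A pseudo-trivial homeomorphism of $X_n$ carrying $S_n$ to $T_n$ would extend by the identity to one of $X$. So there is none, and in particular $S_n$ and $T_n$ are not topologically isotopic. \qed

\begin{remark}
The only obstacle to reaching every $n\neq0$ by this argument is Proposition \ref{discs}. Its proof needs a bound on the derived length of groups of exponent $n$. By work of Razmyslov \cite{razmyslov}, there is no such bound when $n$ does not divide $6$. We do not know whether the Stabilization Theorem holds for these $n$.
\end{remark}

\end{document}
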